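# Superexchange of High-Spin Fermions in Shallow Optical Lattices of Unbounded Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that superexchange governs the spin dynamics of a fermionic band insulator at weak interactions, $J\gg U$, in lattices of unbounded size in one, two and three dimensions. No tunneling-energy gap is needed. Starting from the many-body Schrödinger equation with spin-changing collisions, we show that a spin texture of period $L\gg J/U$ obeys the Landau–Lifshitz equation of the superexchange model, with amplitude exactly $J^2/U$, on the full superexchange time scale $UL^2/J^2$. The particle-number fluctuations vanish in the limit, and we obtain their leading term. The period may grow like a power of $J/U$ larger than one, so the result reaches times polynomially longer than $1/U$.

## 1. Introduction

Superexchange couples localized spins through virtual tunneling [2] and has been observed in real time in deep optical double wells [3]. Its usual derivation requires the on-site interaction $U$ to be much larger than the tunneling $J$. In that regime effective Hamiltonians are under rigorous control [4], but the amplitude $J^2/U$ is small.

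Jürgensen, Heinze and Lühmann [1] proposed a route to the opposite regime. They evolved a band insulator of high-spin fermions with spin-changing collisions by exact diagonalization. In a shallow double well and a plaquette they found strong spin fluctuations together with negligible particle-number fluctuations. They traced this to a tunneling-energy gap, which closes as the lattice grows. Moreover, away from resonances their shallow-lattice evolution is independent of $J$, so it does not test the value $J^2/U$. This leaves open whether superexchange governs a large, weakly interacting lattice.

There are formal reasons to expect that it does. Collisionless kinetic theory predicts spin waves whose stiffness is inversely proportional to the interaction [5], also for high spin [6]. Related approximate spin models describe the protection of collective spin states in the Hubbard model [7].

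The rigorous results known to us concern other regimes. The Landau–Lifshitz equation has been derived from spin Hamiltonians in mean-field or large-spin limits [8]. Fermionic mean-field theorems [9] have errors that grow at least exponentially in time. For weakly interacting lattice fermions, recent work compares with the free dynamics on perturbative time scales [10] or treats equilibrium time correlations [11]. Lifetime bounds for perturbed exact eigenstates [12] apply only until the perturbation starts to act.

Here we derive the nonlinear superexchange dynamics from the Hubbard model at $J\gg U$, uniformly in the lattice size. The band insulator is a highly excited state, so energy conservation does not confine the dynamics. We instead count excitations in a comoving frame, as in [9], and show that their growth rate is of the order of the slow superexchange frequency rather than $U$.

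## 2. Superexchange in extended lattices

Consider fermions of spin $f$ on $\Lambda=(\mathbb Z/mL\mathbb Z)^d$, where $d\le3$ and $L,m$ are positive integers. For $U>0$ and $\hbar=1$, define
$$\eta=\frac{J}{UL},\qquad X=\frac xL\in\mathbb T^d,\qquad s=U\eta^2t=\frac{J^2t}{UL^2}.$$
With $c_x$ the spinor of annihilation operators, the Hamiltonian is
$$H(t)=-J\sum_{\langle x,y\rangle}(c_x^\dagger c_y+{\rm h.c.})+\frac U2\sum_x n_x(n_x-1)+U\eta^2\sum_x\big[w_x+c_x^\dagger B(X,s)c_x\big].\tag1$$
Here $w$ is any fixed Hermitian on-site two-body interaction, and $B$ is a smooth Hermitian matrix field, such as a Zeeman field. The model of [1] has $f=3/2$, $B=0$, spin-changing amplitude $V=U\eta^2$, and
$$w=c^\dagger_{-3/2}c^\dagger_{3/2}c_{-1/2}c_{1/2}+{\rm h.c.}$$

For a projector $P$ on $\mathbb C^{2f+1}$, let $|P\rangle$ be the on-site state that fills its range. As in [1], the initial state is the band insulator $|{\rm BI}\rangle=\bigotimes_x|P_0\rangle$, where $P_0$ projects on $n_0$ of the spin components.

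In a product state $\bigotimes_x|P_x\rangle$, the superexchange term of [1] has energy $(2J^2/U)\sum_{\langle x,y\rangle}{\rm tr}\,P_xP_y$. The corresponding equation of motion for slowly varying $P$ is the Landau–Lifshitz equation
$$i\partial_sP=\big[\,2\Delta_XP+\mathcal V(P)+B,\;P\,\big].\tag2$$
The linear map $\mathcal V$ is the Hartree–Fock potential of $w$. It is defined by $\delta\langle w\rangle={\rm tr}\,\mathcal V(\rho)\,\delta\rho$ for quasi-free states with $\rho_{\sigma\sigma'}=\langle c^\dagger_{\sigma'}c_\sigma\rangle$. In lattice units the first term in the commutator is $(2J^2/U)\Delta_xP$.

We write $\|\cdot\|_{\rm rms}$ for the root mean square over sites, and $(\Delta N)_x^2=\langle n_x^2\rangle-\langle n_x\rangle^2$.

**Theorem.** *Let $P$ be a smooth projector-valued solution of (2) on $\mathbb T^d\times[0,s_*]$. Assume that $P(X,0)=P_0$ and that $P$ is independent of $X$ for $s$ near $0$. There are constants $C,\eta_0>0$, depending only on $d,f,w,B,P,s_*$, with the following property. Suppose that*
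$$\eta\le\eta_0,\qquad J/U\ge\eta^{-225}.\tag3$$
*Then for every $m$, every $s\le s_*$ and every even on-site observable $O$ with $\|O\|\le1$, the evolution of $|{\rm BI}\rangle$ under (1) satisfies*
$$\big\|\langle O_x\rangle-\langle P(X,s)|O|P(X,s)\rangle\big\|_{\rm rms}\le C\eta^2,\tag4$$
$$\Big\|(\Delta N)^2_x-2\eta^2\sum_{j=1}^d{\rm tr}\,(\partial_{X_j}P)^2\Big\|_{\rm rms}\le C\eta^3.\tag5$$

Condition (3) means $\eta_0^{-1}J/U\le L\le(J/U)^{1+1/225}$. The time covered is $Ut=s_*\eta^{-2}$, which can be as large as $s_*(J/U)^{2/225}$. The single-particle level spacing is $O(U\eta/m)$, far below $U$, so the gap mechanism of [1] is absent. Section 6 shows that the theorem covers every smooth field-free solution that can be deformed to a constant.

Sections 3–5 contain the proof. There we set $U=1$ and $\zeta=\eta^{45}$, so that $J=\eta L\ge\zeta^{-5}$. We assume $m\le\eta^{-2}$ until the end of section 5. Constants $C$ never depend on $\eta$, $L$ or $m$.

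## 3. Comoving frame

We first construct a Slater determinant that follows the texture to high accuracy. The method is a truncated Hilbert expansion combined with an adiabatic change of frame [13].

Solve $\partial_su=[\partial_sP,P]u$ with $u(X,0)=1$. Then $u$ is unitary and $P=uP_0u^\dagger$. Block index 1 refers to the range of $P_0$, and index 2 to its complement. With $\nabla=\nabla_X$, define
$$\mathcal A=-iu^\dagger\nabla u,\qquad b=\mathcal A_{21},\qquad \mathcal Dz=\nabla z+i\mathcal A_{22}z-iz\mathcal A_{11},$$
$$b_0=\big(u^\dagger(\mathcal V(P)+B)u-iu^\dagger\partial_su\big)_{21}.$$
Differentiating $P=uP_0u^\dagger$ gives $(u^\dagger\nabla P\,u)_{21}=ib$ and $(u^\dagger\Delta P\,u)_{21}=i\mathcal D\cdot b$. Equation (2) therefore reads
$$b_0=-2i\,\mathcal D\cdot b.\tag6$$
Let $v_j=2\sin k_j$, and let $\langle\cdot\rangle_k$ be the Brillouin-zone average. Then $\langle v_iv_j\rangle_k=2\delta_{ij}$.

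**Lemma 1.** *There is a smooth $z(X,k,s)=-v\cdot b+O(\eta)$, vanishing for $s$ near $0$, with the following property. Put*
$$r=u\exp\begin{pmatrix}0&-\eta z^\dagger\\ \eta z&0\end{pmatrix},\qquad\rho=\langle rP_0r^\dagger\rangle_k,$$
$$\chi=r^\dagger\big[n_0-\rho+\eta^2(\mathcal V(\rho)+B)\big]r-ir^\dagger(\eta^2\partial_s+\eta v\cdot\nabla)r.$$
*Then $\chi_{21}=O(\zeta)$. Both estimates hold with all derivatives.*

*Proof.* Expanding the exponential gives
$$\chi_{21}=\eta\,(z-\langle z\rangle_k+v\cdot b)+\eta^2(b_0-iv\cdot\mathcal Dz)+\eta^3(-i\partial_sz+G).$$
Here $G$ is a power series in $\eta$. Its coefficients are polynomials in $v$, $z$, $z^\dagger$ and their first derivatives, with $k$-averages allowed. The leading coefficient contains no derivatives of $z$. It consists of terms linear in $z$, terms cubic in $z$, and terms quadratic in $z$ with one factor $v$.

Insert $z=\sum_j\eta^jz_j$ and write $G=\sum_j\eta^jG^{(j)}$. Then $G^{(j)}$ depends only on $z_0,\dots,z_j$. For $j\ge1$ it is real-affine in $z_j$ and contains no derivatives of $z_j$. With $\bar z_j=\langle z_j\rangle_k$, the coefficient of $\eta^{j+1}$ vanishes if
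$$z_j-\bar z_j=-\delta_{j0}\,v\cdot b-\delta_{j1}b_0+iv\cdot\mathcal Dz_{j-1}+i\partial_sz_{j-2}-G^{(j-2)},\tag7$$
where terms with negative index are zero. This determines $z_j-\bar z_j$, provided the right side has zero average.

Take $z_0=-v\cdot b$. For $j=1$ the condition on the average is exactly (6). For $j=2$ it holds because $z_0$ and $G^{(0)}$ are odd in $k$, while $z_1$ is even.

For $j\ge3$, the previous equation gives $z_{j-1}-\bar z_{j-1}=iv\cdot\mathcal D\bar z_{j-2}$ plus terms already determined. The condition thus becomes
$$i\partial_s\bar z_{j-2}-2\mathcal D\cdot\mathcal D\,\bar z_{j-2}=\mathcal L\bar z_{j-2}+\text{known smooth terms},$$
with $\mathcal L$ a smooth real-linear multiplication operator. The operator $\mathcal D\cdot\mathcal D$ is self-adjoint, and its commutator with a product of covariant derivatives has at most the order of that product. The usual Sobolev energy estimates therefore give a unique smooth solution on $[0,s_*]$ with zero initial value.

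Near $s=0$ we have $b=b_0=0$, so all $z_j$ vanish there. Stop at $j=43$, with $\bar z_{42}=\bar z_{43}=0$. ∎

Since $\langle z_0\rangle_k=0$ and $rP_0r^\dagger$ is a projector, we obtain
$$\rho=P+O(\eta^2),\qquad {\rm tr}(\rho-\rho^2)=\big\langle{\rm tr}(rP_0r^\dagger-\rho)^2\big\rangle_k=2\eta^2\sum_j{\rm tr}(\partial_{X_j}P)^2+O(\eta^3).\tag8$$
The last step uses ${\rm tr}(\partial_{X_j}P)^2=2\,{\rm tr}\,b_j^\dagger b_j$.

**Transfer to the lattice.** For a smooth symbol $\varphi=\sum_{y\in\mathbb Z^d}\hat\varphi(X,y)e^{-ik\cdot y}$, define
$$({\rm Op}\,\varphi\;\phi)(x)=\sum_y\hat\varphi(x/L,y)\,\phi(x-y).$$
For $s$-dependent one-particle operators we use the submultiplicative norms
$$|A|_0=\sum_{y\in\Lambda}\sup_{x,s}\|A(x,x-y)\|,\qquad|A|_1=|A|_0+|\partial_sA|_0+L\sum_j\big|[e^{ip_j},A]\big|_0,$$
where $e^{ip_j}$ is a unit translation. Both dominate the operator norm. Let $T$ be the hopping matrix. Taylor expansion in $X$ and the rapid decay of $\hat\varphi$ in $y$ give $|{\rm Op}\,\varphi|_1\le C$ and
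$$|{\rm Op}\,\varphi\,{\rm Op}\,\varphi'-{\rm Op}(\varphi\varphi')|_1+|({\rm Op}\,\varphi)^\dagger-{\rm Op}\,\varphi^\dagger|_1\le C/L,$$
$$\big|[T,{\rm Op}\,\varphi]+i\eta\,{\rm Op}(v\cdot\nabla\varphi)\big|_0\le C/L.$$
Also $|[T,A]|_0\le2\eta|A|_1$ for every $A$.

Define the unitary $R={\rm Op}\,r\,[({\rm Op}\,r)^\dagger{\rm Op}\,r]^{-1/2}$. The binomial series gives $|R-{\rm Op}\,r|_1\le C/L$. Consequently $R=u(1+Y)$ with $|Y|_0\le C\eta$, and $R=1$ at $t=0$. The Slater determinant with projector $\omega=RP_0R^\dagger$ has $\omega(x,x)=\rho(X)+O(1/L)$.

Let $\Gamma$ be the second quantization of $R$, and multiply the many-body state by $\Gamma^\dagger$. Put $a_{x\sigma}=c_{x\sigma}$ for the empty components and $a_{x\sigma}=c^\dagger_{x\sigma}$ for the filled ones. The initial state is the vacuum of the $a$'s, and we normal-order the transformed Hamiltonian with respect to it.

By Wick's theorem, the quadratic part has the one-particle matrix $R^\dagger(T+h_\omega)R-iR^\dagger\partial_tR$. Here $h_\omega$ is the on-site Hartree–Fock potential of $\omega$, including $\eta^2B$. By the estimates above, this matrix equals $T+{\rm Op}\,\chi+O(1/L)$ in the norm $|\cdot|_0$. Its off-diagonal blocks are therefore $O(\zeta)$.

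To describe the quartic part, call a *family* a normal-ordered monomial $W_x$ in modes $(x+y_i,\sigma_i)$, with $y_i,\sigma_i$ fixed and $x\in\Lambda$. We say that $\sum_{\rm families}\sum_x\kappa(x,t)W_x$ has *strength* $\sum_{\rm families}\sup_{x,t}|\kappa|$. Up to a scalar, the transformed Hamiltonian is $H_0+H_1(t)$, with
$$H_0=a^\dagger ha,\qquad H_1=a^\dagger Ka+Q_{22}+\big(a^\dagger\Xi a^\dagger+Q_{31}+Q_{40}+{\rm h.c.}\big).\tag9$$
Here $h=T$ on the empty components, $h=-T$ on the filled ones, $\|K\|\le C$ and $\|\Xi\|\le C\zeta$. The operator $Q_{ij}$ contains $i$ creators and $j$ annihilators, and
$$Q_{22},\ Q_{31},\ Q_{40}\quad\text{have strengths at most}\quad C,\ C\eta,\ C\eta^2.\tag{10}$$

To see (10), note that the Hubbard term $\frac12\sum c^\dagger_{x\sigma}c^\dagger_{x\sigma'}c_{x\sigma'}c_{x\sigma}$ is invariant under $u$. We therefore only have to replace $c$ by $(1+Y)c$. Without a factor $Y$, the pair $c^\dagger_{x\sigma},c_{x\sigma}$ consists of one $a$ and one $a^\dagger$. Each pair that supplies two creators or two annihilators thus costs a factor $\eta$. The interaction $w$ carries $\eta^2$ from the start.

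## 4. Dispersion of excitations

The number of excitations is $\mathcal N=\sum a^\dagger a$. The term $Q_{40}$ creates them from the vacuum. The term $Q_{31}$ could multiply them at the rate $\eta$, which is too fast on the time scale $\eta^{-2}$. We control both by averaging over the free motion generated by $H_0$.

Let $g_t(x-y)$ be the kernel of $e^{-iTt}$. Then $\sum_x|g_t(x)|^2=1$, and for $|t|\le\eta\le1/4$,
$$\lambda(t):=\sum_x|g_t(x)|^3\le C(1+J|t|)^{-d/2}.\tag{11}$$
Indeed, $g_t$ factorizes over the coordinates. On a ring it is the periodization of $i^n\mathsf J_n(\xi)$, where $\mathsf J_n$ is the Bessel function and $\xi=2Jt$ satisfies $|\xi|\le L/8$. For $\xi\ge1$ we have [14]
$$|\mathsf J_n(\xi)|\le C\min\{\xi^{-1/3},|\xi^2-n^2|^{-1/4}\}.$$
The terms with $|n|\le2\xi$ hence contribute at most $C\xi^{-1/2}$ to $\sum_n|\mathsf J_n|^3$. The remaining terms and the periodic images are exponentially small, because $|\mathsf J_n(\xi)|\le(e\xi/2|n|)^{|n|}$. This proves (11).

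In this section $A_x=a_{1,x}a_{2,x}a_{3,x}$ is a family of three annihilators, and time arguments denote free evolution. A contraction between times $t$ and $t'$ is bounded by a shifted copy of $|g_{t-t'}|$. All constants are independent of the offsets $y_i$.

**Lemma 2.** *Let $|\kappa|\le1$, $0<\tau\le\eta$, and*
$$\bar S_x=\frac1\tau\int_0^\tau\sum_{x'}e^{\pm iTt}(x,x')\,\kappa(x',t)\,A_{x'}(t)^\dagger\,dt.$$
*Then $\sum_x\bar S_x^\dagger\bar S_x\le C\big(\mathcal N+|\Lambda|(J\tau)^{-1/2}\big)$.*

*Proof.* We use $\bar S_x^\dagger\bar S_x\le\{\bar S_x^\dagger,\bar S_x\}$, a known device for odd fermion operators [15]. After summing over $x$, we must bound the average over $t,t'$ of
$$\sum_{x,x'}|g_{t-t'}(x-x')|\;\big|\langle\{A_x(t),A_{x'}(t')^\dagger\}\rangle\big|.$$
Normal-order the anticommutator. The terms without contractions cancel.

A term with one or two contractions retains a creator at $(x',t')$ and an annihilator at $(x,t)$. Its kernel is bounded by a product of two shifted copies of $|g|$, whose sum is at most 1. By the Cauchy–Schwarz inequality it contributes at most $\langle\mathcal N\rangle$.

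A fully contracted term contributes at most $|\Lambda|\sum|g|^4\le|\Lambda|\lambda(t-t')$. Averaging with (11) completes the proof. ∎

The next estimate shows that in any dilute state three excitations rarely meet. It is in the spirit of the Strichartz inequality for orthonormal functions [16], but applies to arbitrary correlated states.

**Lemma 3.** *For $0<\tau\le\eta$,*
$$\frac1\tau\int_0^\tau\sum_xA_x(t)^\dagger A_x(t)\,dt\le C\,\mathcal N\left(\frac{\mathcal N}{(J\tau)^d}\right)^{1/12}.$$

*Proof.* Both sides commute with $\mathcal N$, so take a unit vector with $\mathcal N\psi=\ell\psi$ and $\ell\ge1$. The three modes may be assumed distinct, since otherwise $A_x=0$. Let $\Pi_x$ project on the states in which modes 2 and 3 of $A_x$ are both occupied.

Regard $\Phi=(a_{1,x}\psi)_x$ as a vector in $\ell^2(\Lambda)\otimes\text{Fock space}$, so that $\|\Phi\|^2\le\ell$. The expectation of the integrand is $\langle\Phi,\mathcal Q_t\Phi\rangle$, with the orthogonal projector
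$$\mathcal Q_t=e^{\pm iTt}\Big(\bigoplus_x\Pi_x(t)\Big)e^{\mp iTt}.$$
Its time average is at most $\ell^{1/2}$ times the square root of the average of $|\langle\mathcal Q_t\Phi,\mathcal Q_{t'}\Phi\rangle|$ over $t,t'$. By (11) and $d\le3$, it suffices to prove
$$|\langle\mathcal Q_t\Phi,\mathcal Q_{t'}\Phi\rangle|\le C\ell\,\epsilon^{1/2},\qquad\epsilon=\big(\lambda(t-t')^2\ell\big)^{1/3}.\tag{12}$$

From now on unprimed operators are taken at time $t$ and primed ones at time $t'$. We have
$$\langle\mathcal Q_t\Phi,\mathcal Q_{t'}\Phi\rangle=\sum_{x'}\langle\Pi'_{x'}Z_{x'}\psi,\,a'_{1,x'}\psi\rangle,\qquad Z_{x'}=\sum_x\gamma(x,x')\,\Pi_xa_{1,x},$$
where $|\gamma(x,x')|=|g_{t-t'}(x-x')|$. With $E'_{x'}=a'_{2,x'}a'_{3,x'}$ we have $\Pi'_{x'}=E_{x'}'^\dagger E'_{x'}$. Thus (12) follows from
$$\sum_{x'}\|E'_{x'}Z_{x'}\psi\|^2\le C\ell\epsilon.\tag{13}$$

Let $\mu$ denote any product of two shifted copies of $|g_{t-t'}|$. Then $\|\mu\|_1\le1$ and $\|\mu\|_{3/2}\le\lambda^{2/3}$. Let $\phi$ have at most $\ell$ excitations. Its occupation numbers lie in $[0,1]$ and sum to at most $\ell$, so Hölder's inequality gives
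$$\sum_x\mu(x)\|a_{i,x}\phi\|^2\le\epsilon\|\phi\|^2.\tag{14}$$
The same holds for primed operators.

Write $E'Z=ZE'+[E',Z]$. The odd operator $\Pi_xa_{1,x}$ anticommutes with the adjoints of all but at most nine of its translates. Hence
$$\|Z_{x'}\phi\|^2\le\langle\phi,\{Z_{x'}^\dagger,Z_{x'}\}\phi\rangle\le18\sum_x|\gamma(x,x')|^2\|\Pi_x\phi\|^2\le18\,\epsilon\|\phi\|^2.$$
Take $\phi=E'_{x'}\psi$ and sum over $x'$. This bounds the contribution of $ZE'$ by $C\ell\epsilon$.

For the commutator, use $\Pi_xa_{1,x}=\pm a^\dagger_{2,x}a^\dagger_{3,x}A_x$. Only terms with one or two contractions occur. A term with one contraction, applied to $\psi$, has norm at most
$$\sum_x\mu(x-x')\|a'_{i,x'}a_{1,x}\psi\|.$$
Square this, apply the Cauchy–Schwarz inequality, and sum over $x'$ using (14) with $\phi=a_{1,x}\psi$. The result is at most $\ell\epsilon$.

A term with two contractions has a convolution kernel of $\ell^1$-norm at most $\lambda$, acting on $\|a_{1,x}\psi\|$. It contributes at most $\lambda^2\ell\le\ell\epsilon$, since $\lambda\le1\le\ell$. This proves (13). ∎

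## 5. Long-time stability

Let $\nu=\mathcal N/|\Lambda|$ and $\theta=\eta^{36}$. We have $|\Lambda|/(J\eta)^d=(m/\eta^2)^d\le\eta^{-12}$, and $(\nu\eta^{-12})^{1/12}\le\eta^2(1+\nu/\theta)$. Lemma 3 therefore gives
$$\frac1{|\Lambda|}\int_0^\eta\sum_xA_x(t)^\dagger A_x(t)\,dt\le C\eta^3\,\nu\,(1+\nu/\theta).\tag{15}$$
We now transfer these free estimates to the interacting dynamics.

**Lemma 4.** *Let $\mathcal U$ be the propagator of (9) over any time interval of length $\tau\le\eta$. Then, as operators,*
$$\mathcal U^\dagger\nu\,\mathcal U\le\nu+C\eta^3\nu(1+\nu/\theta)+C\zeta.\tag{16}$$

*Proof.* Shift the interval to $[0,\tau]$ and fix any unit vector $\psi$. For operators $O_j$ indexed by modes or sites, put
$$\|O\|_\psi^2=|\Lambda|^{-1}\sum_j\|O_j\psi\|^2.$$
A matrix acting on the index $j$ increases this seminorm by at most its operator norm.

Let $\alpha(t)$ be the Heisenberg evolution of $a$ under (9), and let $\alpha^0(t)=e^{-iht}a$. Set $q(t)=\|\alpha(t)\|_\psi$, so that $q^2=\langle\nu\rangle$ at time $t$. Write $q_0=q(0)$ and $q_*=\max_{[0,\tau]}q$. If $F(t)$ is the Heisenberg evolution of $[a,H_1(t)]$, then
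$$\beta(t):=e^{iht}\alpha(t)=a-i\int_0^te^{iht'}F(t')\,dt'.\tag{17}$$

*Step 1: a bound in operator norm.* For a cubic family $W_x$ and $Z=\sum_x\gamma_xW_x$, we have $\|Z\|^2\le\|\{Z^\dagger,Z\}\|\le18\sum|\gamma_x|^2$, because only overlapping monomials contribute. Summing over families with (10) gives $\|\sum_j\gamma_jF_j\|\le C\|\gamma\|_2$. The rows of a unitary matrix are unit vectors, so (17) implies
$$\|\alpha_j(t)-\alpha_j^0(t)\|\le Ct\quad\text{for every }j.\tag{18}$$
The same holds from any other starting time.

*Step 2: the source term.* Let $S(t)$ be the part of $F(t)$ that comes from $[a,Q_{40}]$. Then $\|S\|_\psi\le C\eta^2$. Every other term in $F$ either ends with an annihilator or comes from $\Xi$, so
$$\|F-S\|_\psi\le C(q+\zeta).$$

Consider a subinterval $I$ of length $\zeta$. In $S$, replace the three creators by their free evolution from the start of $I$. By (18), this changes $S$ by at most $C\eta^2\zeta$ in the seminorm. Apply Lemma 2 to each family, using $(J\zeta)^{-1/2}\le\zeta^2$. This gives
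$$\Big\|\int_Ie^{iht}S(t)\,dt\Big\|_\psi\le C\eta^2\zeta\,(q_*+\zeta).\tag{19}$$

*Step 3: a relative bound.* Split the integral (17) into such subintervals and a remainder shorter than $\zeta$. We find $\|\alpha(t)-\alpha^0(t)\|_\psi\le C(\eta q_*+\zeta)$. For small $\eta$ it follows that
$$q_*\le2q_0+C\zeta,\qquad\|\alpha(t)-\alpha^0(t)\|_\psi\le C(\eta q_0+\zeta).\tag{20}$$

Let $A^{\rm int}=\alpha_1\alpha_2\alpha_3$ be a family of three annihilators, and let $A^0$ be its free counterpart. Then
$$A^{\rm int}-A^0=(\alpha_1-\alpha_1^0)\alpha_2\alpha_3+\alpha_1^0(\alpha_2-\alpha_2^0)\alpha_3+\alpha_1^0\alpha_2^0(\alpha_3-\alpha_3^0).$$
Use (18) on the first two terms and (20) on the last. The result is
$$\|A^{\rm int}(t)-A^0(t)\|_\psi\le C(\eta q_0+\zeta).\tag{21}$$

*Step 4: the change of $q^2$.* Only $\Xi$, $Q_{31}$, $Q_{40}$ and their adjoints fail to commute with $\mathcal N$. The terms with $\Xi$ contribute at most $C\zeta$ to $q(\tau)^2-q_0^2$.

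The terms with $Q_{40}$ contribute at most
$$\frac2{|\Lambda|}\Big|\int_0^\tau\sum_j\big\langle\beta_j\psi,(e^{iht}S)_j\psi\big\rangle\,dt\Big|.$$
On each subinterval $I$, freeze $\beta$ at its initial value. This changes $\beta$ by at most $C\zeta$ in the seminorm. By (19), the contribution of $I$ is then at most $C\eta^2\zeta(q_*^2+\zeta)$. There are at most $\eta/\zeta$ subintervals, and the remainder contributes at most $C\zeta$. The total is at most $C(\eta^3q_0^2+\zeta)$.

Each family in $Q_{31}^\dagger$ has the form $a^\dagger A$, and the total strength is at most $C\eta$. By (20) and (21), these terms and their adjoints contribute at most
$$C\eta\,q_*\sup_{\rm families}\int_0^\tau\|A^{\rm int}\|_\psi\,dt\le C(\eta^3q_0^2+\zeta)+C\sup_{\rm families}\int_0^\eta\|A^0\|_\psi^2\,dt.$$
Here we used $2\eta q_*\|A^0\|_\psi\le\eta^2q_*^2+\|A^0\|_\psi^2$. The last integral is bounded by (15). Since $\psi$ was arbitrary, (16) follows. ∎

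The term $\nu^2/\theta$ prevents a direct iteration of (16). We remove it with a bounded weight, a variant of the weighted counting of Petrat and Pickl [9].

The function $\Theta(\nu)=\nu/(\theta+\nu)$ is operator monotone and concave, with $\Theta'(\nu)=\theta/(\theta+\nu)^2$. Apply it to (16). The right side is a function of $\nu$ alone, so concavity gives
$$\mathcal U^\dagger\Theta(\nu)\,\mathcal U\le(1+C\eta^3)\,\Theta(\nu)+C\zeta/\theta.$$
The evolution starts in the vacuum and requires at most $s_*\eta^{-3}+1$ steps. Since $\nu\le2f+1$, we have $\nu\le C\Theta(\nu)$. Therefore
$$\langle\nu\rangle\le C\eta^{-3}\zeta/\theta=C\eta^6\qquad\text{for all }s\le s_*.\tag{22}$$

**Proof of the theorem.** Normal-order $\Gamma^\dagger O_x\Gamma$. Its constant term is the expectation of $O_x$ in the Slater determinant $\omega$. Every other term ends with an annihilator or begins with a creator, built from a row of $R$ at the site $x$. Since $R$ is unitary, the expectations of these terms have root mean square at most $C\langle\nu\rangle^{1/2}\le C\eta^3$.

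By Wick's theorem, the constant term is a polynomial in $\omega(x,x)=\rho+O(1/L)$. The number variance in the state $\omega$ is ${\rm tr}(\omega(x,x)-\omega(x,x)^2)$. Now (8) gives (4) and (5) for $m\le\eta^{-2}$.

For larger $m$ we use the fermionic Lieb–Robinson bound [17]. Suppose that two even nearest-neighbor Hamiltonians, with local terms of norm $O(J)$, agree within a distance $\mathsf R$ of $x$. Then their Heisenberg evolutions of $O_x$ differ in norm by at most $C\mathsf R^de^{CJt-\mathsf R}$.

Compare the given lattice with the one for $m_0=\lfloor\eta^{-2}\rfloor$, and take $\mathsf R=m_0L/3$. Since $Jt\le s_*L/\eta$, the difference is at most $e^{-L}$ for small $\eta$. Both problems are $L$-periodic and start from the same product state. Hence (4) and (5) carry over. ∎

## 6. Spin spirals and spin-changing collisions

The field $B$ can be used to write a texture into the band insulator and then release it. For any smooth path of projectors $P(X,s)$, set
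$$B=\big[\,i\partial_sP-[2\Delta_XP+\mathcal V(P),P],\;P\,\big].$$
This field is Hermitian and makes (2) hold. It vanishes whenever $P$ solves the field-free equation. Every smooth field-free solution homotopic to $P_0$ is therefore covered, after a preparation stage that connects it to $P_0$.

As a concrete example, take $f=3/2$ and $w=0$. Keep the component $-\frac12$ filled, and rotate the second filled orbital to
$$\cos\tfrac\vartheta2\,\big|\tfrac12\big\rangle+e^{i(k_0\cdot x+\Omega t)}\sin\tfrac\vartheta2\,\big|{-\tfrac32}\big\rangle,\qquad k_0\in\frac{2\pi}L\mathbb Z^d.$$
This spiral solves (2) with $B=0$ when
$$\Omega=\frac{2J^2}U\,|k_0|^2\cos\vartheta.$$
By the theorem, the on-site fluctuations of the magnetization and the particle number are, in root mean square,
$$(\Delta M)^2=\sin^2\vartheta+O(\eta^2),\qquad(\Delta N)^2=\Big(\frac{J|k_0|}U\Big)^2\sin^2\vartheta+O(\eta^3).$$
Thus the signature proposed in [1], strong spin fluctuations with vanishing number fluctuations, occurs in lattices of unbounded size. In addition, the precession frequency measures $J^2/U$ directly.

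The theorem also distinguishes large lattices from few-well systems. For the protocol of [1], with $B=0$, one has $\mathcal V(P_0)=0$, so $P=P_0$ solves (2). In the regime (3), the unrotated band insulator therefore remains locally unchanged for times of order $1/V$. On that time scale, spin motion requires a rotation of the initial state.

## 7. Conclusions

We have shown that the Hubbard model with spin-changing collisions follows the Landau–Lifshitz equation of the superexchange model at $J\gg U$, on the full superexchange time scale and uniformly in the volume. The particle-number fluctuations are $2(J/U)^2\sum_j{\rm tr}(\partial_{x_j}P)^2$ to leading order. The small parameter is $J/(UL)$, the tunneling energy associated with the texture divided by the interaction. It replaces both the deep-lattice condition $J\ll U$ and the few-well gap of [1].

The result is asymptotic. The exponent in (3) has not been optimized, and it is far from experimental parameters. The estimates are averages over sites and hold while the solution of (2) stays smooth. Whether the same limit holds at fixed $J/U$ as $L\to\infty$ is not settled here.

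## References

1. O. Jürgensen, J. Heinze, D.-S. Lühmann, *Large-Amplitude Superexchange of High-Spin Fermions in Optical Lattices*, arXiv:1306.1330.
2. P. W. Anderson, Phys. Rev. **79**, 350 (1950).
3. S. Trotzky et al., Science **319**, 295 (2008).
4. D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
5. V. P. Silin, Sov. Phys. JETP **6**, 945 (1958); A. J. Leggett, J. Phys. C **3**, 448 (1970).
6. J. Heinze et al., Phys. Rev. Lett. **110**, 250402 (2013); J. S. Krauser et al., arXiv:1307.8392.
7. P. He et al., Phys. Rev. Research **1**, 033075 (2019); M. A. Perlin et al., arXiv:2109.11019.
8. M. Moser, A. Prets, W. L. Spitzer, arXiv:cond-mat/9909146; J. Fröhlich, A. Knowles, E. Lenzmann, arXiv:0709.4561.
9. N. Benedikter, M. Porta, B. Schlein, arXiv:1305.2768; S. Petrat, P. Pickl, arXiv:1409.0480; L. Fresta, M. Porta, B. Schlein, arXiv:2204.07222.
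10. J. Acuña Flores, J. Henheik, M. Lemm, D. Toniolo, arXiv:2611.27707.
11. P. S. Madsen, P. T. Nam, H. Spohn, M.-B. Tran, arXiv:2605.13499.
12. C.-J. Lin, A. Chandran, O. I. Motrunich, Phys. Rev. Research **2**, 033044 (2020); M.-Y. Mao, Z. Sun, W.-L. You, arXiv:2602.21962.
13. R. E. Caflisch, Commun. Pure Appl. Math. **33**, 651 (1980); G. Panati, H. Spohn, S. Teufel, Adv. Theor. Math. Phys. **7**, 145 (2003).
14. L. J. Landau, J. London Math. Soc. **61**, 197 (2000); I. Krasikov, LMS J. Comput. Math. **17**, 209 (2014).
15. M. R. Christiansen, Commun. Math. Phys. **405**, 18 (2024).
16. R. L. Frank, M. Lewin, E. H. Lieb, R. Seiringer, arXiv:1306.1309.
17. B. Nachtergaele, R. Sims, A. Young, Contemp. Math. **717**, 93 (2018).
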